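\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\F}{\mathbb{F}}

\title[Strong $(3 \bmod 5)$-arcs in $\PG(3,5)$]{Strong $(3 \bmod 5)$-arcs in $\PG(3,5)$: counterexamples and a computer-free classification up to cardinality $173$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 51E22; Secondary: 51E21, 94B05.}
\keywords{Projective geometries, $(t \bmod q)$-arcs, quartic forms, extendable codes.}

\begin{document}

\begin{abstract}
According to a computer classification by Kurz, Landjev and Rousseva, a strong $(3\bmod 5)$-arc in $\PG(3,5)$ that is not lifted and has no plane in its support is one of three arcs, of cardinalities $128$, $143$ and $168$. We show that this statement is false by giving two further examples, of cardinalities $208$ and $293$. We then prove by hand that the list is complete up to cardinality $173$, even without the hypothesis on the support. Both results come from writing the arcs as quartic forms over $\F_5$ that omit one value.
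\end{abstract}

\maketitle

\section{Introduction}
The length of a linear $[n,k,d]_q$-code is at least the Griesmer bound $\sum_{i<k}\lceil d/q^i\rceil$. A common way to show that the bound is not attained is to extend a putative code by one coordinate, for instance by the theorem of Hill and Lizak \cite{HL}, and so to reach a code that is known not to exist. Landjev, Rousseva and Storme \cite{LRS} gave this method a geometric form. To a code with suitably restricted weights they attach a \emph{strong $(t\bmod q)$-arc}, and the code is extendable if the support of that arc contains a hyperplane. Putative $[104,4,82]_5$-codes lead in this way to strong $(3\bmod 5)$-arcs in $\PG(3,5)$.

Many such arcs are lifted from a plane \cite{Rou}. Kurz, Landjev and Rousseva \cite{KLR} found three that are not, of cardinalities $128$, $143$ and $168$. Computer-free constructions of these three, and a structural analysis of the first, were later given by the same authors with Pavese \cite{KLPR}. The main theorem of \cite{KLR}, Theorem~5.3 there, asserts that every non-lifted strong $(3\bmod 5)$-arc in $\PG(3,5)$ without a plane in its support is one of the three. Its proof consists of a computer classification of the plane arcs, followed by separate computations for each cardinality.

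\emph{That theorem is false, so it has no proof at full strength.} The form $2\sum_{i<j}x_i^2x_j^2$ yields a counterexample of cardinality $208$, which can be checked in a few lines. A second counterexample, of cardinality $293$, also contradicts the weaker Theorem~5.2 of \cite{KLR}, which leaves open only the cardinalities from $178$ to $273$.

What we prove in its place is the other half of that weaker theorem: \emph{up to cardinality $173$ the three known arcs are the only non-lifted ones} (Theorem~\ref{thm_main}). The proof needs no computer, no classification of plane arcs and no result of \cite{KLR}. A computer-free classification up to $168$ is proposed as a project in \cite[Section~5]{KLR}, where it is reported that a long argument in \cite{Kurz} derives the combinatorial data in this range from the computed plane tables. We do not classify the arcs of cardinality $178$ or more.

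Section~\ref{sec_prelim} fixes the notation and lists the counting identities. In Section~\ref{sec_forms} we pass to quartic forms and give the examples and counterexamples. Section~\ref{sec_small} contains two lemmas on lines and planes, and Section~\ref{sec_space} the classification.

\section{Preliminaries}
\label{sec_prelim}
Let $\cP$ be the set of the $156$ points of $\PG(3,5)$. The letters $P$, $L$ and $H$ denote points, lines and planes. Functions on points are extended additively to sets of points. A \emph{strong $(3\bmod 5)$-arc}, or just \emph{arc}, is a map $\cK\colon\cP\to\{0,1,2,3\}$ with $\cK(L)\equiv3\pmod 5$ for all $806$ lines $L$. Its \emph{cardinality} is $n=\cK(\cP)$. An \emph{$i$-point} is a point with $\cK(P)=i$, and $\lambda_i$ is the number of $i$-points. The arc is \emph{lifted} if there is a $3$-point $P$ such that $\cK$ is constant on $L\setminus\{P\}$ for each line $L$ through $P$.

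Let $N(S)$ be the number of points of $S$ with multiplicity $1$ or $2$. Define the \emph{levels} $h(L)$ and $h(H)$ and the numbers $a$, $w(H)$ and $\nu$ by
\[
 \cK(L)=3+5h(L),\quad \cK(H)=18+5h(H),\quad n=93+5a,\quad N(H)=5w(H),\quad N(\cP)=5\nu .
\]
The following identities are the standard equations in this notation. Inside a plane, the levels of the lines form the dual multiset that appears in \cite[Theorem~10]{LR}.

\begin{Lemma}
\label{lemma_count}
For every arc the following hold.
\begin{enumerate}
\item[(a)] $\sum_{P\in L\subset H}h(L)=h(H)+\cK(P)$ for fixed $P\in H$, and $\sum_{L\ni P}h(L)=a+6\cK(P)$.
\item[(b)] $\sum_{H\supset L}h(H)=a+5h(L)$ and $\sum_{H\supset L}w(H)=\nu+N(L)$.
\item[(c)] $\sum_{L\subset H}h(L)=3+6h(H)$ and $\sum_{L\subset H}\binom{h(L)}{2}=3+\tfrac12h(H)\bigl(h(H)-3\bigr)-w(H)$.
\item[(d)] $\sum_L h(L)=93+31a$ and
\begin{align*}
 \sum_L\bigl(h(L)-1\bigr)\bigl(h(L)-2\bigr)&=1612-a(75-a)-12\nu,\\
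 \sum_H\bigl(h(H)-3\bigr)\bigl(h(H)-4\bigr)&=6a^2-202a+1992-10\nu .
\end{align*}
\end{enumerate}
In particular, $h(H)$ and $w(H)$ are non-negative integers.
\end{Lemma}
\begin{proof}
For (a) and (b), add the multiplicities of the lines through $P$, respectively of the planes through $L$. Next, $\sum_{P\in S}\cK(P)^2=3\cK(S)-2N(S)$ for every set $S$. So counting points and pairs of points gives
\begin{gather*}
 \sum_{L\subset H}\cK(L)=6\cK(H),\qquad \sum_{L\subset H}\cK(L)^2=\cK(H)^2+5\bigl(3\cK(H)-10w(H)\bigr),\\
 \sum_L\cK(L)=\sum_H\cK(H)=31n,\\
 \sum_L\cK(L)^2=n^2+30(3n-10\nu),\qquad \sum_H\cK(H)^2=6n^2+25(3n-10\nu).
\end{gather*}
Substituting the levels yields (c) and (d). The last claim follows from (a) and (c).
\end{proof}

\section{Constructions and characterizations by quartic forms}
\label{sec_forms}
Since $\tau^4=1$ for $\tau\in\F_5^*$, a quartic form over $\F_5$ has a well-defined value at each projective point. We use throughout that a polynomial with all exponents at most $4$ is determined by its values, and that for $0\le j\le7$ the sum $\sum_{\tau\in\F_5}\tau^j$ is $-1$ if $j=4$ and $0$ otherwise. The first part of the next lemma is known. It is a case of the description of geometric codes by polynomials \cite{DGM}, and it follows from \cite[Theorem~7]{LR}. We include a proof.

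\begin{Lemma}
\label{lemma_forms}
The arcs are exactly the maps $\cK=3-G$, where $G$ is a quartic form in four variables over $\F_5$ that omits the value $4$, its values being read in $\{0,1,2,3\}$. If $G$ does not involve one of the variables, then $\cK$ is lifted. If $\cK$ is lifted, then $25$ divides $\lambda_1+\lambda_2$.
\end{Lemma}
\begin{proof}
The values of a binary quartic form $g$ on a projective line add up to $g(1,0)+\sum_\tau g(\tau,1)=0$. Hence $3-G$ is an arc.

Conversely, let $G\colon\cP\to\F_5$ have sum zero on every line. Extend $G$ to $\F_5^4$ with $G(0)=0$, and write it as a polynomial with exponents at most $4$. As $G$ is invariant under scaling, the degree of each monomial is a positive multiple of $4$. The sum $\sum_\tau G(\tau,x_2,x_3,x_4)=-G(1,0,0,0)$ is constant. So, in any coordinates, no monomial of degree at least $8$ is divisible by $x_1^4$.

Suppose that a monomial $\prod x_i^{e_i}$ of degree at least $8$ occurs. Choose the coordinates and the monomial with $e_1$ maximal. Then $1\le e_1\le3$, and we may assume $e_2\ge1$. Replace $x_2$ by $x_2+\tau x_1$. The coefficient of $x_1^{e_1+1}x_2^{e_2-1}x_3^{e_3}x_4^{e_4}$ is now a polynomial in $\tau$ of degree at most $4$ with non-zero linear term. It is therefore non-zero for some $\tau$, which contradicts the choice of $e_1$. Thus $G$ is a quartic form.

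The second claim is clear. If $\cK$ is lifted from $P$ and $P\notin H$, then $\lambda_1+\lambda_2=5N(H)=25w(H)$.
\end{proof}

\begin{Proposition}
\label{prop_three}
The forms
\[
 t^4+x^4+y^4+z^4+2txyz,\qquad 2\Phi_-^2,\qquad 2\Phi_+^2,
\]
where $\Phi_-$ is a non-degenerate elliptic and $\Phi_+$ a non-degenerate hyperbolic quadratic form, define non-lifted arcs $\cK_{128}$, $\cK_{143}$ and $\cK_{168}$ of the indicated cardinalities.
\end{Proposition}
\begin{proof}
On the $4$, $24$ and $64$ points with one, two and three non-zero coordinates, the first form equals $1$, $2$ and $3$, respectively. On the other $64$ points it equals $4+2txyz$ and takes each of $0,1,2,3$ sixteen times. So $(\lambda_0,\dots,\lambda_3)=(80,40,20,16)$.

The forms $2\Phi_\pm^2$ take the values $0,2,3$. The two quadrics have $26$ and $36$ points, and $\Phi_\pm$ is equivalent to $2\Phi_\pm$. Hence $(\lambda_0,\dots,\lambda_3)$ is $(65,65,0,26)$, respectively $(60,60,0,36)$. In no case does $25$ divide $\lambda_1+\lambda_2$.
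\end{proof}

The last two arcs are the quadric arcs of \cite{KLPR}. The first form is the reduction modulo $5$ of Mukai's quartic $t^4+x^4+y^4+z^4+12txyz$ \cite{Muk}.

\begin{Theorem}
\label{thm_counter}
The forms
\[
 G_1=2\sum_{1\le i<j\le4}x_i^2x_j^2\qquad\text{and}\qquad G_2=2(tx+yz)^2+3t^4
\]
define strong $(3\bmod5)$-arcs in $\PG(3,5)$ of cardinalities $208$ and $293$. Neither arc is lifted, and neither has a plane in its support.
\end{Theorem}
\begin{proof}
Say that a point has type $\{r,s\}$ if $r$ of the squares $x_i^2$ equal $1$ and $s$ of them equal $-1$. At such a point $G_1=(r-s)^2-(r+s)$, which gives the following table.
\[
\begin{array}{l|cccccccc}
 \text{type} & \{1,0\}&\{2,0\}&\{1,1\}&\{3,0\}&\{2,1\}&\{4,0\}&\{3,1\}&\{2,2\}\\ \hline
 \text{points} & 4&12&12&16&48&8&32&24\\
 G_1 & 0&2&3&1&3&2&0&1\\
 \cK & 3&1&0&2&0&1&3&2
\end{array}
\]
So $G_1$ omits $4$, $(\lambda_0,\dots,\lambda_3)=(60,20,40,36)$ and $n=208$. The arc is not lifted since $\lambda_1+\lambda_2=60$.

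Consider a plane $\sum b_ix_i=0$. If two of the $b_i$ vanish, or if $b_i^2=-b_j^2\ne0$ for some $i,j$, then it contains a point of type $\{1,1\}$. Otherwise $b_1=b_2=b_3$ after a permutation and sign changes of the coordinates, and the plane contains the point $(1,2,2,0)$ of type $\{2,1\}$. Hence every plane contains a $0$-point.

For $t=1$ the form $G_2$ equals $3$, $0$ or $1$ according as $x+yz$ is $0$, $\pm1$ or $\pm2$. This happens at $25$, $50$ and $50$ points. For $t=0$ it equals $2y^2z^2$, which is $0$, $2$ and $3$ at $11$, $10$ and $10$ points. So $G_2$ omits $4$, $(\lambda_0,\dots,\lambda_3)=(35,10,50,61)$ and $n=293$. Again $\lambda_1+\lambda_2=60$.

The plane $t=0$ contains the $0$-point $(0,0,1,2)$. Any other plane meets the hyperbolic quadric $tx+yz=0$ in a conic or a pair of lines. It therefore contains a point of the quadric with $t\ne0$, and this is a $0$-point.
\end{proof}

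\section{Strong $(3\bmod5)$-arcs in $\PG(1,5)$ and $\PG(2,5)$}
\label{sec_small}
Let $P$ be a $3$-point, that is, a zero of $G$. On the five other points $tP+X$ of a line through $P$, the form $G$ is a polynomial $g(t)$ of degree at most $3$ that omits $4$. The line has level $h=3-\frac15\sum_tg(t)$, where the values are added as integers.

\begin{Lemma}
\label{lemma_line}
In this situation the following hold.
\begin{enumerate}
\item[(a)] If $\deg g\le1$, then $g$ is the constant $3-h$.
\item[(b)] If $g=u(t-t_0)^2+v$ with $u\neq0$, then $h\in\{1,2\}$. Moreover, $v=1+u^2-(h-1)$ for $u=\pm1$, and $v=1+u^2-2(h-1)$ for $u=\pm2$.
\item[(c)] If $g=(t-t_0)^3+c(t-t_0)+d$, then $c\ne0$, $h\in\{1,2\}$, and $d$ is given by
\[
\begin{array}{c|cccc}
 c&1&2&3&4\\ \hline
 d\text{ for }h=1&3&0&2&2\\
 d\text{ for }h=2&0&3&1&1
\end{array}
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Polynomials of degree $1$ and the polynomial $t^3$ permute $\F_5$. The values of $ut^2$ are $(0,\pm u,\pm u)$. For $c=1,2,3,4$ the values of $t^3+ct$ are $(0,0,0,\pm2)$, $(0,\pm2,\pm2)$, $(0,\pm1,\pm1)$ and $(0,0,0,\pm1)$. A constant added to $\{0,\pm1\}$ avoids $4$ only if it is $1$ or $2$. A constant added to $\{0,\pm2\}$ avoids $4$ only if it is $0$ or $3$. Summing the values gives $h$.
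\end{proof}

As in \cite{KLR}, a line with multiplicities $(3,0,0,0,0,0)$ is called an \emph{$A_1$-line}. These are the lines of level $0$ through the $3$-points.

\begin{Lemma}
\label{lemma_plane}
Let $H$ be a plane with $h(H)\le3$ that contains no $A_1$-line. Then $h(H)\in\{0,3\}$ and $w(H)=3$. If $h(H)=0$, then $H$ contains no $3$-point and exactly $28$ lines of level $0$, of which $16$ have $N(L)=3$ and $12$ have $N(L)=2$.
\end{Lemma}
\begin{proof}
The six lines of $H$ through a $3$-point have positive levels with sum $h(H)+3$. So a $3$-point can exist only if $h(H)=3$, and then it lies only on lines of level $1$. A line of level at least $2$ contains a $3$-point, so $H$ has no such line. Lemma~\ref{lemma_count}(c) now gives $w(H)=3,2,2,3$ for $h(H)=0,1,2,3$. For $h(H)\in\{1,2\}$ this would imply $\cK(H)\le2N(H)=20$, which is false.

If $h(H)=0$, then three lines of $H$ have level $1$, and $\cK(P)$ is the number of them through $P$, by Lemma~\ref{lemma_count}(a),(c). They form a triangle, as there is no $3$-point. Of the other lines, $12$ pass through a vertex and $16$ do not.
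\end{proof}

\section{Strong $(3\bmod5)$-arcs in $\PG(3,5)$}
\label{sec_space}
Throughout this section $\cK=3-G$ is an arc with $n\le173$, that is, $a\le16$. We first find an $A_1$-line, and then determine $G$ from its expansion at the $3$-point of that line.

\subsection{Existence of an $A_1$-line}

\begin{Proposition}
\label{prop_A1}
The arc $\cK$ has an $A_1$-line.
\end{Proposition}
\begin{proof}
Suppose not. By Chevalley's theorem, a form whose degree is smaller than its number of variables has a non-trivial zero. Apply this to $G+x_5^4$. Since $G$ omits $-1$, the zero has $x_5=0$, so there is a $3$-point. The $31$ lines through it have positive levels, whence $a\ge13$ by Lemma~\ref{lemma_count}(a).

Call a plane of level $0$ \emph{small}. By Lemma~\ref{lemma_plane}, all other planes have level at least $3$. Let $m$ be the number of small planes, and let $r(P)$ and $r(L)$ count those through $P$ and $L$. Lines of level $0$ exist, because $93+31a<806$. For such a line, Lemma~\ref{lemma_count}(b) gives
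\begin{equation}
\label{eq_cover}
 a\ge3\bigl(6-r(L)\bigr),\qquad\text{so}\qquad r(L)\ge1 .
\end{equation}
Fix a small plane $H_0$. It shows that $\nu\ge3$. The last identity of Lemma~\ref{lemma_count}(d) gives $12m\le380$, so $m\le31$.

Summing over all lines, we have $\sum r=31m$, $\sum r(r-1)=m(m-1)$ and $\sum hr=3m$. Together with Lemma~\ref{lemma_count}(d), the inequality $\sum(h+r-1)(h+r-2)\ge0$ therefore reads
\begin{equation}
\label{eq_main}
 12\nu+m(57-m)\le1612-a(75-a).
\end{equation}
The right-hand side is $806$, $758$, $712$, $668$ for $a=13,14,15,16$.

If $a\le14$, then by \eqref{eq_cover} each of the $28$ lines of level $0$ in $H_0$ lies in a second small plane. Hence $29\le m\le31$, which contradicts \eqref{eq_main}. So $a\in\{15,16\}$, and \eqref{eq_main} with $\nu\ge3$ gives $m\le16$.

Call a line $L\subset H_0$ of level $0$ \emph{simple} if $r(L)=1$. The other five planes through a simple line have level $3$, except that one of them has level $4$ if $a=16$. This exceptional plane has $w\ge1$, as $N(L)>0$. Lemmas~\ref{lemma_count}(b) and~\ref{lemma_plane} give
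\[
 \nu+N(L)=18\quad\text{if }a=15,\qquad\qquad \nu+N(L)\ge16\quad\text{if }a=16 .
\]
Since $m\le16$, one of the $16$ lines with $N(L)=3$ is simple. So $\nu=15$, respectively $\nu\ge13$, and in both cases \eqref{eq_main} gives $m\le11$. Then one of the $12$ lines with $N(L)=2$ is simple too. This excludes $a=15$. For $a=16$ it gives $\nu\ge14$, and \eqref{eq_main} gives $m\le10$.

Put $\cR(P)=\cK(P)+r(P)-3$. Every line has $h(L)+r(L)\ge1$ by \eqref{eq_cover}. Summing over the lines through $P$ gives $16+6\cK(P)+6r(P)\ge31$, so $\cR(P)\ge0$. As $\cR(\cP)=31m-295$, we obtain $m=10$ and $\cR(\cP)=15$.

Now $\cR(L)\equiv0\pmod5$ for every line. If $5$ did not divide $\cR(P)$, each of the $31$ lines through $P$ would contain another point with $\cR>0$, which is impossible. So $\cR$ is five times a multiset $\{P_1,P_2,P_3\}$. Each small plane $H$ has $\cR(H)=18+(31+9\cdot6)-93=10$, and hence contains two members of this multiset.

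If two of the $P_i$ coincide, that point has $r=10$ and $\cR\ge10$. It is then a $3$-point in a small plane, contrary to Lemma~\ref{lemma_plane}. Otherwise one of the lines $P_iP_j$ lies in at least four of the ten small planes. All six of its points then have $\cR\ge1$, a contradiction.
\end{proof}

Let $P=(1,0,0,0)$ be the $3$-point of an $A_1$-line, and write
\[
 G=t^3\Lambda+t^2Q+tC+D,
\]
with forms $\Lambda,Q,C,D$ of degrees $1,2,3,4$ in $x,y,z$. The lines through $P$ correspond to the points $p$ of a plane $\Pi$ with coordinates $x,y,z$. We write $e(p)$ for the level of the line belonging to $p$, and call it the level of $p$. Adding a linear form in $x,y,z$ to $t$ does not change $e$. Some point of $\Pi$ has level $0$, and Lemma~\ref{lemma_count}(a) gives
\begin{equation}
\label{eq_budget}
 e(\Pi)=a+18\le34,\qquad e(\ell)\ge3\quad\text{for each line }\ell\text{ of }\Pi .
\end{equation}
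By Lemma~\ref{lemma_line}, a point with $\Lambda(p)=Q(p)=0$ has $C(p)=0$ and $D(p)=3-e(p)$. All other points have level $1$ or $2$. We denote the line $x=0$ of $\Pi$ by $\ell_\infty$, and call the points $(1,y,z)$ affine.

\subsection{The singular case}
Let $\Lambda=0$. Define the \emph{excess} $\varepsilon$ and the \emph{weight} $\omega$ of a point of $\Pi$ by
\[
 \varepsilon(p)=\begin{cases}e(p)&\text{if }Q(p)=0,\\ e(p)-1&\text{otherwise,}\end{cases}
 \qquad
 \omega(p)=\begin{cases}2\varepsilon(p)&\text{if }Q(p)=\pm2,\\ \varepsilon(p)&\text{otherwise.}\end{cases}
\]
Since $-1/4=1$ in $\F_5$, Lemma~\ref{lemma_line} says that
\begin{equation}
\label{eq_D}
 D=3-\omega\quad\text{where }Q=0,\qquad\qquad D+C^2/Q=1+Q^2-\omega\quad\text{where }Q\ne0 .
\end{equation}
A line of $\Pi$ is a \emph{tangent} if it contains exactly one zero of $Q$, and a \emph{secant} if it contains exactly two. On a tangent we can write $Q=u\xi^2$ and $C=\xi F$, with $\xi$ linear and $F$ quadratic.

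\begin{Lemma}
\label{lemma_weight}
A secant $\ell$ has $\omega(\ell)\equiv0\pmod5$. A tangent $\ell$ at the zero $p$ has $\omega(\ell)\equiv3+F(p)^2/u\pmod 5$. The latter residue lies in $\{2,3,4\}$ if $u=\pm1$, and in $\{0,1,3\}$ if $u=\pm2$.
\end{Lemma}
\begin{proof}
In both cases $Q$ divides $C^2$ on $\ell$. So $D+C^2/Q$ is a quartic form on $\ell$, and its values add up to zero. On a secant, $C^2/Q$ vanishes at the two zeros, and $Q^2$ takes the values $1,1,-1,-1$ at the other points. By \eqref{eq_D} the sum is $6+4-\omega(\ell)$. On a tangent it is $3+F(p)^2/u+5(1+u^2)-\omega(\ell)$.
\end{proof}

\begin{Proposition}
\label{prop_singular}
If $\Lambda=0$ and $\cK$ is not lifted, then $\cK$ is projectively equivalent to $\cK_{128}$, $\cK_{143}$ or $\cK_{168}$.
\end{Proposition}
\begin{proof}
If $Q=0$, then $C=0$ and $\cK$ is lifted. We distinguish the other cases by the rank of $Q$.

\smallskip\noindent\emph{Rank $1$.} Let $Q=ux^2$ and $C=xF$. Let $S$ be the set of affine points of level $2$. By \eqref{eq_budget} we have $|S|\le6$. All lines other than $\ell_\infty$ are tangents, so by Lemma~\ref{lemma_weight} parallel lines meet $S$ in congruent numbers of points modulo $5$. Hence $S$ is empty or $|S|=5$.

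If $|S|=5$, the direction joining two points of $S$ shows that $S$ is an affine line. In each of the other five directions $p$, the lines meet $S$ once. So $e(p)\equiv2+F(p)^2/u$ if $u=\pm1$, and $e(p)\equiv1+F(p)^2/u$ if $u=\pm2$. Neither is zero, whence $e(\Pi)\ge25+5+5$, contrary to \eqref{eq_budget}.

Thus $S$ is empty, and the tangents at a point of level $0$ have weight $0$. This forces $u=\pm2$. By \eqref{eq_D}, the form $D+F^2/u$ vanishes at all affine points and is therefore zero. So
\[
 G=u\bigl(tx+F/(2u)\bigr)^2=2\Phi^2
\]
for a quadratic form $\Phi$. It is non-degenerate because $\cK$ is not lifted, and we obtain $\cK_{143}$ or $\cK_{168}$.

\smallskip\noindent\emph{Rank $2$, with a single zero.} This zero has level $0$. The six lines through it are tangents, and three of them have $u=\pm1$. Each of these three contains at least two points of level $2$ by Lemma~\ref{lemma_weight}. So $e(\Pi)\ge30+6$, contrary to \eqref{eq_budget}.

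\smallskip\noindent\emph{Rank $2$, with two lines of zeros.} Let $Q=yz$ and $p_0=(1,0,0)$. Then $Q$ divides $C$, so after a shift of $t$ we have $C=0$. There are four tangents, all through $p_0$, two with $u=\pm1$ and two with $u=\pm2$. Each has weight congruent to $3$. All lines not through $p_0$ are secants.

Suppose that $e(p_0)=3$. Then each tangent has $0$ or $5$ points of level $2$, so by \eqref{eq_D} the form $D$ is constant on its five points other than $p_0$. Also $D(p_0)=0$. Hence the coefficients of $x^3$, $x^2$ and $x$ in $D$ are binary forms of degree at most $3$ with four zeros, and so they vanish. Then $G$ does not involve $x$, and $\cK$ is lifted.

So $e(p_0)\ne3$, and each tangent has between one and four points of level $2$ other than $p_0$. As $\varepsilon(\Pi)\le34-20$, we get $\omega(\Pi)\le14+2\cdot4=22$. On the other hand, a tangent with $u=\pm1$ contains a point $p\ne p_0$ of weight $1$. This tangent has weight at least $3$, and the five secants through $p$ have weight at least $5$. Hence $\omega(\Pi)\ge3+5\cdot4=23$, a contradiction.

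\smallskip\noindent\emph{Rank $3$.} The zeros of $Q$ form a conic, and $\varepsilon(\Pi)\le34-25=9$. We recall the following facts.
\begin{itemize}
\item A point of the conic lies on one tangent and five secants.
\item An external point lies on two tangents and two secants, and an internal point lies on three secants.
\item A secant contains two external and two internal points.
\item We have $Q=\pm1$ on one of these two kinds of points, and $Q=\pm2$ on the other.
\end{itemize}
We claim that $\varepsilon=0$. Suppose not.

If a point of the conic had level $1$ or $2$, each of the five secants through it would carry a further weight of at least $3$, and so a further excess of at least $2$. This exceeds $9$ in total. If a point of the conic has level $3$, each secant through it carries a further excess of at least $1$, and a second point of level $3$ would give $\varepsilon(\Pi)\ge3+3+4$. So all points of the conic have level $0$, except possibly one point $p^*$ of level $3$. A secant that avoids $p^*$ has weight at most $6$. If its weight is positive, it is therefore $5=2+2+1$.

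Let $n_{\rm e}$ and $n_{\rm i}$ be the numbers of external and internal points of level $2$. Some point off the conic has level $2$, and it lies on a secant that avoids $p^*$. Hence $n_{\rm e}\ge1$ and $n_{\rm i}\ge1$.

Adding the weights of the lines through a point of the conic shows that every tangent has weight congruent to $\omega(\Pi)$. So the five or six tangents at points of level $0$ contain congruent numbers of points of level $2$. If these numbers are divisible by $5$, then one of them is $5$, since $n_{\rm e}\ge1$. All of them are then $5$, since any two tangents meet in an external point. Otherwise Lemma~\ref{lemma_weight} restricts their residue. In either case, each of these tangents contains at least three points of level $2$ if $Q=\pm2$ on the external points, and at least two if $Q=\pm1$ there.
\begin{itemize}
\item Let $Q=\pm2$ on the external points. If $p^*$ exists, then $n_{\rm e}\ge8$ and $\varepsilon(\Pi)\ge3+8$. If not, then $n_{\rm e}\ge9$ and $\varepsilon(\Pi)\ge9+1$.
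\item Let $Q=\pm1$ on the external points. If $p^*$ exists, then $n_{\rm e}\ge5$ and $n_{\rm i}\ge2$, so $\varepsilon(\Pi)\ge3+5+2$. If not, then $n_{\rm e}\ge6$. A secant of positive weight contains one external and two internal points of level $2$. So there are at least $12$ such secants, whence $n_{\rm i}\ge8$ and $\varepsilon(\Pi)\ge14$.
\end{itemize}
Each case contradicts $\varepsilon(\Pi)\le9$, and the claim follows.

Thus $a+18=25$ and $n=128$. It remains to show that $G$ is unique up to equivalence. Each tangent has $F(p)^2/u=2$ by Lemma~\ref{lemma_weight}, so $Q=\pm2$ on the external points. This fixes $Q$ up to equivalence, since the two classes of non-degenerate ternary forms are represented by $Q$ and $2Q$.

On the parametrized conic, $C$ becomes a binary sextic with six prescribed zeros. So $C$ is a scalar multiple of a fixed cubic $C_0$ modulo multiples of $Q$, and after a shift of $t$ we have $C=\kappa C_0$. The equation $F(p)^2/u=2$ determines $\kappa^2$, and $t\mapsto-t$ changes the sign of $\kappa$. Finally, \eqref{eq_D} determines $D$. Hence, up to equivalence, at most one arc arises in rank $3$. The arc $\cK_{128}$ has an $A_1$-line by Proposition~\ref{prop_A1}. Its $3$-point has $\Lambda=0$ by Proposition~\ref{prop_smooth} below, whose proof does not use the present one. So $\cK_{128}$ is this arc.
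\end{proof}

\subsection{The non-singular case}
Let $\Lambda\ne0$, say $\Lambda=x$. At an affine point, $G=t^3+Qt^2+Ct+D$ has the shape of Lemma~\ref{lemma_line}(c) with
\begin{equation}
\label{eq_cd}
 c=C+3Q^2,\qquad d=D+3QC+Q^3=D+3Qc+2Q^3 .
\end{equation}
So $c$ has no zero in the affine plane. Let $S$ be the set of affine points of level $2$. The points of level $0$ lie on $\ell_\infty$.

\begin{Lemma}
\label{lemma_affine}
Let $\ell$ be an affine line with direction $p\in\ell_\infty$. If $Q(p)=0$, then $\sum_\ell d=-D(p)$. If $e(p)=0$, then $\ell$ meets $S$. If moreover $\ell$ meets $S$ only once, then $c$ is on $\ell$ a polynomial of one of the following kinds.
\[
\begin{array}{c|c|c|c}
 \text{coefficient of the square}&\text{value at the vertex}&\text{values of }c&c\text{ at the point of }S\\ \hline
 0&\text{--}&1,1,1,1,1&1\\
 \pm1&2&2,1,1,3,3&1\\
 \pm2&4&4,1,1,2,2&4
\end{array}
\]
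\end{Lemma}
\begin{proof}
Since $Q(p)=C(p)=0$, the polynomials $Q$, $C$ and $c$ have degrees at most $1$, $2$ and $2$ on $\ell$. So $d-D$ has degree at most $3$, and $\sum_\ell d=-D(p)$. For $e(p)=0$ this sum is $2$.

Having no zero, $c$ is constant on $\ell$ or takes the values $(2,1,1,3,3)$, $(3,2,2,4,4)$, $(1,3,3,4,4)$ or $(4,1,1,2,2)$, with the vertex listed first. If all five points had level $1$, the table in Lemma~\ref{lemma_line}(c) would give $\sum_\ell d=0,0,1,1,3$ in these five cases. Raising one point to level $2$ adds $2,3,4,4$ for $c=1,2,3,4$. A single such step leads to the sum $2$ only as listed.
\end{proof}

\begin{Proposition}
\label{prop_smooth}
If $\Lambda\ne0$, then $\cK$ is lifted.
\end{Proposition}
\begin{proof}
There is a direction of level $0$, so $|S|\ge5$. By \eqref{eq_budget}, $|S|+e(\ell_\infty)\le9$ and $e(\ell_\infty)\ge3$. Hence $|S|\le6$ and $e(\ell_\infty)\le4$. In particular, at least two directions have level $0$.

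\smallskip\noindent\emph{Case 1: $Q$ vanishes on $\ell_\infty$.} After a shift of $t$ we have $Q=0$. Then $d=D$, and $c=C$ has degree at most $2$ in $y,z$, because $C$ vanishes on $\ell_\infty$. A non-degenerate binary quadratic form takes all values, and $c$ has no zero. So the quadratic part of $c$ involves only $y$ in suitable coordinates, and then $c$ itself depends only on $y$. If $c$ is constant, we choose the coordinates so that two points of $S$ have the same $y$.

On a line $y=y_0$, the sum of $d$ is the number of its points in $S$ times a non-zero factor that depends only on $c(y_0)$. By Lemma~\ref{lemma_affine} this sum is the same for all $y_0$. If it is zero, each of these lines has $0$ or $5$ points in $S$. Then $d$ depends only on $y$, so $G$ does not involve $z$ and $\cK$ is lifted.

Otherwise each of these lines has between one and four points in $S$. If $c$ is constant, the five numbers are equal, which gives $|S|\ge10$. If $c$ is not constant, take a direction of level $0$ along which $y$ varies. At least four lines with this direction meet $S$ exactly once. By Lemma~\ref{lemma_affine}, these four points of $S$ lie on at most two lines $y=y_0$, which gives $|S|\ge4+3$. Both conclusions contradict $|S|\le6$.

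\smallskip\noindent\emph{Case 2: $Q$ does not vanish identically on $\ell_\infty$.} Then $\ell_\infty$ has two points of level $0$ and four of level $1$, and $|S|=5$. Choose $y,z$ so that $Q=yz$ on $\ell_\infty$. On $\ell_\infty$ the form $C$ is divisible by $yz$, so a shift of $t$ makes it vanish there. Adding multiples of $x$ to $y$, $z$ and $t$, we then also achieve $Q=yz$. Now Lemma~\ref{lemma_line}(b) gives $D(0,1,\lambda)=1+\lambda^2$ for $\lambda\ne0$, and
\[
 c=Az^2+Bz+E,\qquad A=3y^2+\alpha,\quad B=\delta y+\beta,\quad E=\alpha'y^2+\beta'y+\gamma
\]
with constants $\alpha,\alpha',\beta,\beta',\gamma,\delta$.

Every row $y=y_0$ and every column $z=z_0$ meets $S$ exactly once. By Lemma~\ref{lemma_affine}, a row with $A=0$ has $B=0$ and $E=1$, and a row with $A\ne0$ has the vertex value $E+B^2/A=3-A^2$. So for all $y\in\F_5$,
\[
 AE+B^2=3A-A^3=3\alpha y^4+(2+\alpha^2)y^2+3\alpha-\alpha^3 .
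\]
The coefficients of $y^4$ and $y^3$ give $\alpha'=\alpha$ and $\beta'=0$. By symmetry, $\beta=0$. The other coefficients give $3\gamma+\delta^2=2$ and $\alpha\gamma=3\alpha-\alpha^3$. If $\alpha=0$, the row $y=0$ gives $\gamma=1$. Therefore
\[
 c=3y^2z^2+\alpha(y^2+z^2)+\delta yz+\gamma,\qquad(\alpha,\gamma,\delta)\in\{(0,1,\pm2),\ (\pm1,2,\pm1),\ (\pm2,4,0)\},
\]
with independent signs. By Lemma~\ref{lemma_affine}, the points with $c=4$ lie in $S$, and those with $c=2$ or $3$ do not. So $d=0,2,1$ for $c=2,3,4$. For $c=1$ we have $d=0$ on $S$ and $d=3$ off $S$.

On the line $z=\lambda y$ with $\lambda\ne0$ we have $c=\gamma+\mu y^2+3\lambda^2y^4$, where $\mu=\alpha(1+\lambda^2)+\delta\lambda$. Summing \eqref{eq_cd} over this line gives
\begin{equation}
\label{eq_diag}
 \sum d=2\lambda\mu-1-\lambda^2 .
\end{equation}
The following table shows that \eqref{eq_diag} fails for $\alpha\in\{0,\pm1\}$.
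\[
\begin{array}{l|c|c|c|c|c}
 &\lambda&\mu&\text{values of }c&\text{possible }\sum d&2\lambda\mu-1-\lambda^2\\ \hline
 \alpha=0&2&\pm1&1,2,2,4,4&0,2&\pm1\\
 \alpha=\pm1,\ \delta=-1&2&3&2,1,1,2,2&0,1,3&2\\
 \alpha=\pm1,\ \delta=1&-\alpha&\alpha&2,1,1,4,4&0,2,3&1
\end{array}
\]
Finally, let $\alpha=\pm2$. For $\lambda=2\alpha$ we have $\mu=\lambda=\pm1$. The values of $c$ are $4,1,1,3,3$, and \eqref{eq_diag} requires $\sum d=0$. So both points with $c=1$ lie in $S$. They have the form $\pm(y_0,\lambda y_0)$ and account for the rows and the columns $\pm y_0$.

For $\lambda=2$ the values of $c$ are $4,1,1,1,1$, and \eqref{eq_diag} again requires $\sum d=0$. The four points with $c=1$ satisfy $z^2=-y^2\ne0$. Each of them therefore lies in a row or a column $\pm y_0$, and so is not in $S$. Hence $\sum d=1+4\cdot3\ne0$. This shows that Case~2 does not occur.
\end{proof}

Propositions~\ref{prop_three}, \ref{prop_A1}, \ref{prop_singular} and~\ref{prop_smooth} together give the classification.

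\begin{Theorem}
\label{thm_main}
Up to projective equivalence, the non-lifted strong $(3\bmod5)$-arcs in $\PG(3,5)$ of cardinality at most $173$ are exactly $\cK_{128}$, $\cK_{143}$ and $\cK_{168}$.
\end{Theorem}

Since there is only one for each of these cardinalities, they are the three arcs given by generator matrices in \cite[Theorem~5.2]{KLR}.

\begin{Remark}
By Theorems~\ref{thm_counter} and~\ref{thm_main}, the smallest counterexample to \cite[Theorem~5.3]{KLR} has cardinality between $178$ and $208$. We have not determined it, nor have we located the error in the computation.
\end{Remark}

\begin{Remark}
Two proofs of the non-existence of $[104,4,82]_5$-codes are given in \cite[Section~6]{KLR}. The first runs through the complete list of arcs and is thus affected by Theorem~\ref{thm_counter}. The second, in Subsection~6.1 there, needs the classification only up to cardinality $158$, and Theorem~\ref{thm_main} supplies this. We have not re-examined its other steps.
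\end{Remark}

\end{document}
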